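\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\F}{{\cal F}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par}
\newenvironment{proof}{\begin{trivlist}\item{\bf Proof.}\ }{\qed\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item{\bf Proof of #1.}\ }{\qed\end{trivlist}}

\begin{document}

\title{\bf LIMITING LAWS FOR BROWNIAN MOTION AND ITS BRIDGES UNDER AN ARBITRARY WEIGHT ON POSITION AND MAXIMUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi{\bf Abstract.} Let $S$ be the running maximum of a Brownian motion $X$. Roynette, Vallois and Yor found the limit, as $t\to\infty$, of the law of $X$ given $(X_t,S_t)=(a,y)$, for fixed $(a,y)$. They also obtained limit theorems for weights $f(X_t,S_t)$ which are either integrable or exponential. We remove these restrictions. We bound the conditioned law by the law of an explicit transform of Brownian motion with drift, for all $(a,y,t)$ and with the best possible constant. This yields a necessary and sufficient condition on an arbitrary weight $f$ for the penalized laws to converge, and the list of all their limits. It also yields the limits of the conditioned laws along arbitrary moving endpoints, and all non-negative martingales of the form $H(t,X_t,S_t)$.

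\bigskip
\noi{\bf Key words and phrases}: penalization, one-sided maximum, first passage bridge, Pitman's theorem, Martin boundary, Kennedy martingales, Tauberian theorems.

\smallskip
\noi{\bf AMS subject classifications}: 60B10, 60G44, 60J50, 60J65.

\section{Introduction}\label{int}

\noi{\bf 1.1} Let $\Omega$ be the space of continuous functions from $\Rp$ to $\mathbb R$ which vanish at $0$, with the topology of locally uniform convergence. Its coordinate process is $(X_t)$, and $(\F_t)$ is the uncompleted filtration of this process. Under $P^\nu$, $X$ is a Brownian motion with drift $\nu$. We write $P=P^0$, and $E^\nu$, $E$ for the expectations. For any other probability measure (p.m.) $Q$, the integral of $F$ is written $Q[F]$. Put
$$S_t=\max_{s\le t}X_s,\qquad R_t=2S_t-X_t .$$
For $t>0$, the pair $(X_t,S_t)$ belongs a.s. to
$$D=\{(a,y):\ y\ge a_+\}\setminus\{(0,0)\}.$$
Throughout the paper, $r$ denotes the positive function $r=2y-a$ on $D$, and $U$ is a uniform variable on $[0,1]$, independent of everything else.

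Let $f\ge0$ be a Borel function such that $0<E[f(X_t,S_t)]<\infty$ for all $t>0$. We call $f$ a \emph{weight}. The penalization problem asks for the behaviour, as $t\to\infty$, of
\begin{equation}\label{Qf}
Q^f_t(\Gamma)=\frac{E[1_\Gamma\, f(X_t,S_t)]}{E[f(X_t,S_t)]}.
\end{equation}
These laws are mixtures of the conditioned laws
$$Q_t^{a,y}(\Gamma)=P(\Gamma\mid X_t=a,\ S_t=y),\qquad \Gamma\in\F_u,\ u<t,\ (a,y)\in D.$$
For the latter we always take the version which is weakly continuous in $(a,y)$; see Lemma \ref{lbridge}.

Set $\|Q-Q'\|_u=\sup_{\Gamma\in\F_u}|Q(\Gamma)-Q'(\Gamma)|$. We say that a family $(Q_t)$ converges to a p.m. $Q$ on $\Omega$
\begin{itemize}
\item \emph{weakly}, if $Q_t[F]\to Q[F]$ for every $u$ and every bounded continuous $\F_u$-measurable $F$;
\item \emph{setwise}, if $Q_t(\Gamma)\to Q(\Gamma)$ for every $u$ and every $\Gamma\in\F_u$;
\item \emph{in variation}, if $\|Q_t-Q\|_u\to0$ for every $u$.
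\end{itemize}
Each mode implies the preceding one. Setwise convergence is the ``penalization principle'' of \cite{RVY3}.

\medskip
\noi{\bf 1.2} Let $Q^{(z)}$ be the law of the process which is a Brownian motion until it reaches $z$, and then continues as $z$ minus an independent three-dimensional Bessel process started at $0$. Let
$$\mu^{a,y}(dz)=\frac{y-a}{2y-a}\,\delta_y(dz)+\frac{1}{2y-a}\,1_{[0,y]}(z)\,dz ,$$
which is the law of $y\wedge Ur$. The following is due to Roynette, Vallois and Yor \cite[Theorems 1.3 and 1.6]{RVY3}.

\begin{theo}\label{tRVY}
\begin{enumerate}
\item For fixed $(a,y)$, $Q_t^{a,y}$ converges setwise to $Q^{a,y}:=\int Q^{(z)}\mu^{a,y}(dz)$.
\item If $\overline f:=\int_D r f\,da\,dy$ is finite, $Q^f_t$ converges setwise to $\overline f^{\,-1}\int_D Q^{a,y}\,rf\,da\,dy$.
\end{enumerate}
\end{theo}

\noi The same paper treats the bridge from $0$ to $a$ weighted by $\varphi(S_t)$, when $\int_0^\infty(1+y)\varphi(y)dy<\infty$. It then asks what happens if $\overline f=\infty$, and answers this for $f=e^{\lambda y+\mu a}$ only \cite[Theorem 1.7]{RVY3}. The weights $\psi(S_t)e^{\lambda(S_t-X_t)}$, with $\lambda\ge0$ and $\int_0^\infty\psi(y)e^{-\lambda y}dy<\infty$, were handled in \cite{RVY2}.

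The exponential case has since been extended to Walsh's Brownian motion by Najnudel \cite{N}, and its scaling limits were found by Panzo \cite{Pa}. General accounts of penalization are given in \cite{RY}, \cite{NRY} and \cite{Y}. These works prove convergence for particular classes of weights. We know of no earlier necessary and sufficient condition for the convergence of (\ref{Qf}), and of no description of all its possible limits. We give both here.

\medskip
\noi{\bf 1.3} For $y\in[0,\infty]$, define $\Theta_y:\Omega\to\Omega$ by
\begin{equation}\label{theta}
X_s\circ\Theta_y=X_s-2(S_s-y)_+=2(S_s\wedge y)-R_s .
\end{equation}
For $(\nu,y)$ in $K:=[0,\infty)\times[0,\infty]$, let $W^{\nu,y}$ be the image of $P^\nu$ under $\Theta_y$. Thus $W^{\nu,\infty}=P^\nu$. Pitman's theorem, applied after the hitting time of $y$, shows that $W^{0,y}=Q^{(y)}$ for $y<\infty$. Given p.m.'s $\Lambda$ on $K$ and $\mu$ on $[0,\infty]$, we put
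$$W^\Lambda=\int_K W^{\nu,y}\,\Lambda(d\nu,dy),\qquad W^{\nu,\mu}=\int_{[0,\infty]} W^{\nu,y}\,\mu(dy).$$
In particular $Q^{a,y}=W^{0,\mu^{a,y}}$.

Our first result replaces the limit in point 1 of Theorem \ref{tRVY} by an inequality which holds for all values of the parameters. It is proved in Section \ref{sineq}, after the preparations of Section \ref{stheta}.

\begin{theo}\label{tineq}
\begin{enumerate}
\item For all $0<u<t$, $(a,y)\in D$ and $\Gamma\in\F_u$,
\begin{equation}\label{dom}
Q_t^{a,y}(\Gamma)\le\Big(1-\frac ut\Big)^{-3/2}\;W^{r/t,\,\mu^{a,y}}(\Gamma).
\end{equation}
Consequently
\begin{equation}\label{tv}
\big\|Q_t^{a,y}-W^{r/t,\,\mu^{a,y}}\big\|_u\le 1-\Big(1-\frac ut\Big)^{3/2}\le\frac{3u}{2t}.
\end{equation}
\item Fix $0<u<t$. Suppose that for each $(a,y)\in D$ there is a p.m. $\Lambda$ with $Q_t^{a,y}\le C\,W^\Lambda$ on $\F_u$. Then $C\ge(1-u/t)^{-3/2}$. Moreover,
$$\sup_{(a,y)\in D}\ \inf_\Lambda\ \|Q_t^{a,y}-W^\Lambda\|_u\ \ge\ \frac3{10}\Big(1-\Big(1-\frac ut\Big)^{3/2}\Big).$$
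\item Fix $(a,y)\in D$, and let $0<u(t)<t$. As $t\to\infty$, $\|Q_t^{a,y}-Q^{a,y}\|_{u(t)}\to0$ if and only if $u(t)/t\to0$.
\end{enumerate}
\end{theo}

\noi Since (\ref{tv}) is uniform, the endpoint may be random and may depend on $t$ in any way. This is used in Section \ref{smove}. In the next statement, $t$ tends to infinity along an arbitrary unbounded set.

\begin{theo}\label{tmove}
\begin{enumerate}
\item Let $\lambda_t$ be p.m.'s on $D$, and $Q_t=\int Q_t^{a,y}\lambda_t(da,dy)$. Let $\Lambda_t$ be the law of $(r/t,\ y\wedge Ur)$ when $(a,y)$ has law $\lambda_t$. Then $Q_t$ converges weakly if and only if $\Lambda_t$ converges weakly to a p.m. $\Lambda$ on $K$. The limit is then $W^\Lambda$.
\item Let $(a_t,y_t)\in D$. Then $Q_t^{a_t,y_t}$ converges weakly if and only if the following three conditions hold:
\begin{enumerate}
\item $(2y_t-a_t)/t\to\nu\in[0,\infty)$;
\item $y_t\to y\in[0,\infty]$;
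\item if $0<y<\infty$, then $a_t\to a\in[-\infty,y]$.
\end{enumerate}
The limit is $Q^{a,y}$ if $0<y<\infty$ and $a>-\infty$. It is $W^{\nu,y}$ in all other cases.
\end{enumerate}
\end{theo}

\noi{\bf 1.4} We come to the question raised in \cite{RVY3}. To treat Brownian motion and its bridges together, let $m$ be any non-zero Borel measure on $D$ such that
$$Z(t):=\int_De^{-r^2/2t}\,dm<\infty\quad\mbox{for all }t>0 ,$$
and put
\begin{equation}\label{Qm}
\lambda_t=\frac{e^{-r^2/2t}}{Z(t)}\cdot m,\qquad Q_t^m=\int_D Q_t^{a,y}\,\lambda_t(da,dy).
\end{equation}
The density of $(X_t,S_t)$ is proportional to $re^{-r^2/2t}$. Hence:
\begin{itemize}
\item if $m=rf\,da\,dy$, then $Q^m_t=Q^f_t$ and $m(D)=\overline f$, and our assumption on $m$ says only that $f$ is a weight;
\item if $a$ is fixed and $m=\delta_a\otimes (2y-a)\varphi(y)1_{\{y>a_+\}}dy$, then $Q_t^m$ is the law of the bridge from $0$ to $a$, of length $t$, weighted by $\varphi(S_t)$.
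\end{itemize}
The answer involves the growth function of $m$ and the second marginal of $\lambda_t$:
$$V(\rho)=m(r\le\rho),\qquad \sigma_t(B)=\frac1{Z(t)}\int_D1_B(y)\,e^{-r^2/2t}\,dm .$$

\begin{theo}\label{tmain}
\begin{enumerate}
\item If $m(D)<\infty$, then $Q_t^m$ converges in variation to $W^{0,\mu}$, where $\mu=m(D)^{-1}\int\mu^{a,y}\,dm$.
\item If $m(D)=\infty$, then $Q_t^m$ converges weakly if and only if both of the following hold:
\begin{itemize}
\item[{\rm(A)}] $\rho^{-1}\log V(\rho)$ has a finite limit $\nu$ as $\rho\to\infty$;
\item[{\rm(B)}] $\sigma_t$ converges weakly to a p.m. $\mu$ on the compact space $[0,\infty]$.
\end{itemize}
The limit is then $W^{\nu,\mu}$.
\item The convergence in point 2 is setwise if and only if $\sigma_t(B)\to\mu(B)$ for every bounded Borel set $B\subset\Rp$. It holds in variation if and only if, for every $b<\infty$, this last convergence is uniform over Borel sets $B\subset[0,b]$.
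\item As $f$ runs over all weights, the weak limits of $Q_t^f$ are exactly the laws $W^{\nu,\mu}$, where $\nu\ge0$ and $\mu$ is a p.m. on $[0,\infty]$. The setwise limits are exactly those for which the restriction of $\mu$ to $\Rp$ is absolutely continuous. Each of these is also a limit in variation for a suitable weight.
\end{enumerate}
\end{theo}

\noi Point 1 is essentially Theorem \ref{tRVY}, and is included for completeness. Theorem \ref{tmain} is proved in Section \ref{smain}. In Section \ref{sex} we simplify condition (B) when $V$ varies regularly, and we complete the results of \cite{RVY2} and \cite{RVY3} on functions of the maximum alone, as follows.

\begin{coro}\label{cphi}
Let $\varphi:\Rp\to\Rp$ be locally integrable, and $\Phi(\rho)=\int_0^\rho\varphi(y)dy$. Consider the condition
\begin{equation}\label{gamma}
\gamma:=\lim_{\rho\to\infty}\rho^{-1}\log\Phi(\rho)\quad\mbox{exists and is finite.}
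\end{equation}
In each of the two cases below, the normalizing constants are assumed finite for all $t$.
\begin{enumerate}
\item If $\int_0^\infty\varphi(y)dy=\infty$, Brownian motion weighted by $\varphi(S_t)$ converges if and only if (\ref{gamma}) holds. The limit is $P^\gamma$.
\item If $\int_0^\infty y\varphi(y)dy=\infty$, the bridge from $0$ to $a$ weighted by $\varphi(S_t)$ converges if and only if (\ref{gamma}) holds. The limit is $P^{\gamma/2}$.
\end{enumerate}
In both cases the three modes of convergence are equivalent.
\end{coro}

\noi{\bf 1.5} Call a p.m. $\Lambda$ on $K$ \emph{regular} if its second marginal is absolutely continuous on $\Rp$; mass at $y=\infty$ is allowed. We can then write $\Lambda(d\nu,dy)=\kappa(y,d\nu)\,dy$ on $\{y<\infty\}$, and define
\begin{equation}\label{mart}
M_u^\Lambda=\int_K1_{\{y>S_u\}}\,e^{\nu X_u-\nu^2u/2}\,\Lambda(d\nu,dy)
+\int_{\Rp} e^{\nu S_u-\nu^2u/2}\,\frac{\sinh\big(\nu(S_u-X_u)\big)}{\nu}\,\kappa(S_u,d\nu),
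\end{equation}
where $\sinh(\nu z)/\nu$ means $z$ if $\nu=0$. The next theorem is proved in Section \ref{smove}. No smoothness of $H$ is assumed in it.

\begin{theo}\label{tmart}
If $\Lambda$ is regular, $M^\Lambda_u$ is the density of $W^\Lambda$ with respect to $P$ on $\F_u$. Conversely, let $H\ge0$ be a Borel function such that $\big(H(u,X_u,S_u)\big)_{u\ge0}$ is a $\big(P,(\F_u)\big)$-martingale with mean $1$. Then there is a unique regular $\Lambda$ such that $H(u,X_u,S_u)=M_u^\Lambda$ a.s., for every $u$.
\end{theo}

\begin{rem}\label{rint}
\begin{enumerate}
\item For $\Lambda=\delta_0\otimes\mu$, (\ref{mart}) is an Az\'ema--Yor martingale \cite{AY}. For $\Lambda=\delta_\nu\otimes\mu$, it is a Kennedy martingale \cite{Ke}. By Theorem \ref{tmain}, penalization by a weight $f$ produces no other martingales.
\item Ob\l\'oj \cite{O} determined the local martingales $H(X_u,S_u)$ which do not involve time. Theorem \ref{tmart} allows time dependence, for non-negative martingales. It is the analogue for $(X,S)$ of Widder's representation \cite{Wi} of the non-negative martingales $H(u,X_u)$.
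\item Point 2 of Theorem \ref{tmove} describes the space-time Martin boundary of $(X,S)$ at $t=\infty$. The laws $Q^{a,y}$, $y>0$, of Theorem \ref{tRVY} are precisely those boundary points which are not extremal among the $W^\Lambda$.
\item Inequality (\ref{tv}), and its use to classify limits, are modelled on the finite de Finetti theorems of Diaconis and Freedman \cite{DF}. Up to sign, $\Theta_y$ is the generalized Pitman transform studied by Bryc and Weso\l owski \cite{BW}.
\end{enumerate}
\end{rem}

\section{The transformations $\Theta_y$}\label{stheta}

Put
$$p_t(x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}},\qquad q_t(x)=-p_t'(x)=\frac{x\,e^{-x^2/2t}}{\sqrt{2\pi t^3}}.$$
We use Pitman's theorem \cite{Pi} in the following form. Under $P$, $R$ is a three-dimensional Bessel process, and given $(R_s,\,s\le u)$ the variable $S_u$ is uniform on $[0,R_u]$. In particular, $(S_u,R_u)$ has density $2q_u(\rho)1_{\{0<j<\rho\}}$ at $(j,\rho)$.

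The lemmas of this section are simple consequences of that theorem and are close to known results. We refer to \cite{BCP} and \cite{H} for Pitman's transformation of bridges, and to \cite[Section 2]{BW} for a random walk analogue of Lemma \ref{ldens}.

\begin{lemma}\label{lbasic}
\begin{enumerate}
\item We have $S\circ\Theta_y=S\wedge y$, $\ R\circ\Theta_y=R$, and $\Theta_y\circ\Theta_{z}=\Theta_{y\wedge z}$.
\item Under $W^\Lambda$, the pair $(\lim_{s\to\infty}R_s/s,\ S_\infty)$ has law $\Lambda$. Hence $\Lambda\mapsto W^\Lambda$ is injective.
\item We have
\begin{equation}\label{lip}
\|W^{\nu,y}-W^{\nu',y}\|_u\le|\nu-\nu'|\sqrt u,\qquad
\|W^{\nu,y\wedge z}-W^{\nu,y}\|_u\le P^\nu(S_u>z).
\end{equation}
The map $(\nu,y)\mapsto W^{\nu,y}$ is weakly continuous on $K$, and so is $\Lambda\mapsto W^\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The path (\ref{theta}) equals $X$ until $X$ reaches $y$. Afterwards it equals $2y-R_s$, which is at most $y$ since $R_s\ge S_s\ge y$. So its maximum is $S\wedge y$. The other two identities now follow from (\ref{theta}).

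\noi 2) For $\nu\ge0$ we have $R_s/s\to\nu$ and $S_\infty=\infty$, $P^\nu$-a.s. It remains to apply point 1.

\noi 3) By the Cameron--Martin formula, $\|P^\nu-P^{\nu'}\|_u$ is the variation distance between two normal laws with variance $1$ and means $\nu\sqrt u$, $\nu'\sqrt u$. It is therefore at most $|\nu-\nu'|\sqrt u$. Since $\Theta_y^{-1}(\F_u)\subset\F_u$, the first bound follows. The second holds because $\Theta_{y\wedge z}\omega$ and $\Theta_y\omega$ agree on $[0,u]$ when $S_u(\omega)\le z$. Continuity follows from the first bound and from the continuity of $y\mapsto\Theta_y\omega$ on $[0,\infty]$.
\end{proof}

\begin{lemma}\label{lkey}
Let $u>0$, let $F\ge0$ be $\F_u$-measurable, and let $h\ge0$ be Borel on $\Rp^3$. Then
\begin{equation}\label{key}
\int_0^\infty E\big[h(y,S_u,R_u)\,F\circ\Theta_y\big]dy
=E\Big[F\,\Big\{\int_{S_u}^\infty h(y,S_u,R_u)\,dy+\int_{S_u}^{R_u}h(S_u,j,R_u)\,dj\Big\}\Big].
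\end{equation}
\end{lemma}

\begin{proof}
On $\{S_u\le y\}$ we have $F\circ\Theta_y=F$. This event contributes the first term on the right.

For the complementary event we use the classical inversion formula
$$S_s=S_u\wedge\min_{s\le v\le u}R_v,\qquad s\le u.$$
It holds because $R_v\ge S_v\ge S_s$ for $v\ge s$, and because, if $S_u>S_s$, there is a $v\in[s,u]$ with $X_v=S_v=S_s$. Since $X=2S-R$, we can write $F=G(S_u,R)$ identically on $\Omega$, where the measurable functional $G$ involves $R$ only on $[0,u]$. By Lemma \ref{lbasic}, $F\circ\Theta_y=G(y,R)$ on $\{S_u>y\}$. Applying Pitman's theorem twice, we find that this event contributes
$$E\Big[\frac1{R_u}\int_0^{R_u}dy\;G(y,R)\int_y^{R_u}h(y,j,R_u)\,dj\Big]
=E\Big[G(S_u,R)\int_{S_u}^{R_u}h(S_u,j,R_u)\,dj\Big].$$
\end{proof}

\begin{lemma}\label{ldens}
If $\Lambda$ is regular, then $W^\Lambda=M_u^\Lambda\cdot P$ on $\F_u$ for every $u$. Conversely, if $W^\Lambda$ is absolutely continuous with respect to $P$ on $\F_1$, then $\Lambda$ is regular.
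\end{lemma}

\begin{proof}
The case $u=0$ is trivial. Let $u>0$. The part of $\Lambda$ carried by $\{y=\infty\}$ is dealt with by the Cameron--Martin formula. For the rest, apply (\ref{key}) with
$$h(y,j,\rho)=\int e^{\nu(2j-\rho)-\nu^2u/2}\,\kappa(y,d\nu),$$
and note that
\begin{equation}\label{sinh}
\int_{S_u}^{R_u}e^{\nu(2j-R_u)}dj=e^{\nu S_u}\,\frac{\sinh\big(\nu(S_u-X_u)\big)}{\nu}.
\end{equation}
Conversely, let $B\subset\Rp$ be a Borel set of Lebesgue measure $0$. Then
$$0=W^\Lambda(S_1\in B)\ge\int_K1_B(y)\,P^\nu(S_1\ge y)\,\Lambda(d\nu,dy),$$
which forces $\Lambda(y\in B)=0$.
\end{proof}

\noi For $r>0$, the function $t\mapsto q_t(r)$ is the density of the hitting time of $r$. Let $\Pi^r_t$ be the law of the first passage bridge, that is, of Brownian motion conditioned to reach $r$ for the first time at time $t$. By the Markov property, this p.m. is given by
\begin{equation}\label{fpb}
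\Pi_t^r=1_{\{S_u<r\}}\,\frac{q_{t-u}(r-X_u)}{q_t(r)}\cdot P\quad\mbox{on }\F_u,\quad u<t.
\end{equation}

\begin{lemma}\label{lbridge}
Let $0<u<t$. On $\F_u$, the images of $\Pi_t^{2y-a}$ under $\Theta_y$, for $(a,y)\in D$, form a weakly continuous version of $P(\,\cdot\mid X_t=a,S_t=y)$.
\end{lemma}

\begin{proof}
By Scheff\'e's lemma, $r\mapsto\Pi_t^r$ is continuous for $\|\cdot\|_u$. Weak continuity follows as in Lemma \ref{lbasic}. It remains to check that, for $g\ge0$ Borel and $F\ge0$ $\F_u$-measurable,
\begin{equation}\label{version}
\iint_{0<y<r}g(y,r)\,\Pi_t^r[F\circ\Theta_y]\;2q_t(r)\,dy\,dr=E[F\,g(S_t,R_t)].
\end{equation}
The left-hand side is that of (\ref{key}) for
$$h(y,j,\rho)=\int_{y\vee j}^\infty 2g(y,r)\,q_{t-u}(r+\rho-2j)\,dr .$$
It therefore equals $E[F(I_1+I_2)]$, where
$$I_1=\iint_{S_u<y<r}2g(y,r)\,q_{t-u}(r-X_u)\,dy\,dr$$
and
\begin{align*}
I_2&=\int_{S_u}^\infty dr\;g(S_u,r)\int_{S_u}^{R_u\wedge r}2q_{t-u}(r+R_u-2j)\,dj\\
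&=\int_{S_u}^\infty g(S_u,r)\big\{p_{t-u}(r-R_u)-p_{t-u}(r+R_u-2S_u)\big\}\,dr .
\end{align*}
On $\{S_t>S_u\}$ we have $(S_t,R_t)=(X_u+S'_{t-u},X_u+R'_{t-u})$, where the primes refer to $X_{u+\cdot}-X_u$. Hence $I_1=E[g(S_t,R_t)1_{\{S_t>S_u\}}\mid\F_u]$.

On $\{S_t=S_u\}$, the variable $R_t-S_u=S_u-X_t$ is the position at time $t-u$ of a Brownian motion which started at $R_u-S_u$ and has stayed non-negative. By the reflection principle, $I_2=E[g(S_t,R_t)1_{\{S_t=S_u\}}\mid\F_u]$. This proves (\ref{version}).
\end{proof}

\section{Proof of Theorem \ref{tineq}}\label{sineq}

Put $\varepsilon=1-u/t$.

\medskip
\noi 1) Let $\nu=r/t$. Writing $r-x=\nu(t-u)-(x-\nu u)$, we get
$$\frac{q_{t-u}(r-x)}{q_t(r)}=\varepsilon^{-3/2}\;\frac{r-x}{r}\;e^{\nu x-\nu^2u/2}\,\exp\Big(-\frac{(x-\nu u)^2}{2(t-u)}\Big).$$
So the density in (\ref{fpb}) is at most $\varepsilon^{-3/2}L$, where
$$L=1_{\{S_u<r\}}\,\frac{r-X_u}{r}\,e^{\nu X_u-\nu^2u/2}.$$
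The p.m. $\mu^{r,r}$ is uniform on $[0,r]$. By Lemma \ref{ldens} and (\ref{sinh}), the density of $W^{\nu,\mu^{r,r}}$ on $\F_u$ is
$$1_{\{S_u<r\}}\,\frac{e^{\nu X_u-\nu^2u/2}}{r}\Big(r-S_u+\int_{S_u}^{R_u}e^{2\nu(j-S_u)}dj\Big).$$
The integral is at least $R_u-S_u=S_u-X_u$, so this density is at least $L$. Therefore
$$\Pi_t^r\le\varepsilon^{-3/2}\,W^{\nu,\mu^{r,r}}\quad\mbox{on }\F_u .$$
Take images under $\Theta_y$. The left-hand side becomes $Q_t^{a,y}$, by Lemma \ref{lbridge}. Since $\Theta_y\circ\Theta_{Ur}=\Theta_{y\wedge Ur}$, the p.m. on the right becomes $W^{\nu,\mu^{a,y}}$. This is (\ref{dom}).

It follows that $Q_t^{a,y}(\Gamma)-W^{\nu,\mu^{a,y}}(\Gamma)\le1-\varepsilon^{3/2}$ for all $\Gamma\in\F_u$. Applying this also to the complement of $\Gamma$ gives (\ref{tv}).

\medskip
\noi 2) We compare the laws of $R_u$, which are not affected by $\Theta_y$. Let
$$\chi(x)=P(R_1^2\le x)=\frac1{\sqrt{2\pi}}\int_0^x\sqrt s\,e^{-s/2}ds .$$

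\noi a) By Pitman's theorem, the law of $R_u$ under $W^{\nu,y}$ has density $e^{-\nu^2u/2}\sinh(\nu\rho)/(\nu\rho)$ with respect to its law under $P$. This density is non-decreasing in $\rho$. Hence, for every $\Lambda$ and every $x>0$,
\begin{equation}\label{low1}
W^\Lambda(R_u^2\le xu)\le\chi(x).
\end{equation}

\noi b) Under $Q_t^{a,y}$, the corresponding density is
$$\frac1{\rho\,q_t(r)}\int_0^{\rho\wedge r}q_{t-u}(r+\rho-2j)\,dj .$$
As $r\to0$, it tends to $\varepsilon^{-3/2}e^{-\rho^2/2(t-u)}$. This limit is the density of the $P$-law of $\sqrt\varepsilon\,R_u$ with respect to the $P$-law of $R_u$. By Scheff\'e's lemma and Brownian scaling, for fixed $x$ and $\varepsilon$,
\begin{equation}\label{low2}
Q_t^{a,y}(R_u^2\le xu)\to\chi(x/\varepsilon)\quad\mbox{as }r/\sqrt t\to0 .
\end{equation}

\noi c) If $C$ is as in the statement, (\ref{low1}) and (\ref{low2}) give $C\ge\chi(x/\varepsilon)/\chi(x)$. This ratio tends to $\varepsilon^{-3/2}$ as $x\to0$. For the lower bound in variation, take $x=3\varepsilon$ and note that
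\begin{equation}\label{low3}
\chi(3)-\chi(3\varepsilon)\ge\frac{e^{-3/2}}{\sqrt{2\pi}}\int_{3\varepsilon}^3\sqrt s\,ds
=\sqrt{\frac6\pi}\,e^{-3/2}\,(1-\varepsilon^{3/2})\ge\frac3{10}\,(1-\varepsilon^{3/2}).
\end{equation}

\medskip
\noi 3) By (\ref{tv}) and (\ref{lip}),
\begin{equation}\label{fixed}
\|Q_t^{a,y}-Q^{a,y}\|_u\le\frac{3u}{2t}+\frac{r\sqrt u}{t},
\end{equation}
which tends to $0$ if $u=o(t)$. Suppose now that $u(t)\ge\theta t$ along a sequence, with $0<\theta<1$. The distance on $\F_{u(t)}$ is then at least the distance on $\F_{\theta t}$. By (\ref{low1})--(\ref{low3}) with $\varepsilon=1-\theta$, the latter has a positive lower limit.\qed

\section{Long bridges with moving endpoints}\label{smove}

\begin{proofof}{Theorem \ref{tmove}}
1) Integrating (\ref{tv}) against $\lambda_t$ gives
$$\|Q_t-W^{\Lambda_t}\|_u\le\frac{3u}{2t}.$$
If $\Lambda_t\to\Lambda$, Lemma \ref{lbasic} then shows that $Q_t\to W^\Lambda$ weakly.

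Conversely, suppose that $Q_t\to Q$ weakly, and let $t_n\to\infty$. Then $W^{\Lambda_{t_n}}\to Q$ weakly, so the laws of $R_1$ under these p.m.'s are tight. For $\nu\ge c$ we have
$$W^{\nu,y}(R_1\ge c)=P^\nu(R_1\ge c)\ge P^\nu(X_1\ge c)\ge1/2 .$$
Thus $\Lambda_{t_n}(\nu\ge c)\le2\,W^{\Lambda_{t_n}}(R_1\ge c)$. As $[0,\infty]$ is compact, $(\Lambda_{t_n})$ is tight on $K$. Each of its limit points $\Lambda$ satisfies $W^\Lambda=Q$, and this determines $\Lambda$ by Lemma \ref{lbasic}. So $\Lambda_t$ converges.

\noi 2) Let $r_t=2y_t-a_t$. Here $\Lambda_t=\delta_{r_t/t}\otimes\mu^{a_t,y_t}$. It converges if and only if (a) holds and $\mu^{a_t,y_t}$ converges on $[0,\infty]$.

The law of $y\wedge Ur$ depends continuously on $(y,r)$ in the compact set $\{0\le y\le r\le\infty\}$. This law determines $y$, which is the largest point of its support. If $0<y<\infty$, it also determines $r$, since its atom at $y$ has mass $1-y/r$. If $y\in\{0,\infty\}$ or $r=\infty$, it equals $\delta_y$. Hence $\mu^{a_t,y_t}$ converges if and only if (b) and (c) hold. Its limit is $\delta_y$, except when $0<y<\infty$ and $a>-\infty$. In that case the limit is $\mu^{a,y}$, and $\nu=0$.
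\end{proofof}

\begin{proofof}{Theorem \ref{tmart}}
The first assertion is in Lemma \ref{ldens}. Let $H$ be as in the second. The p.m.'s $H(u,X_u,S_u)\cdot P$ on $\F_u$ are consistent, so they extend to a p.m. $Q$ on the canonical space $\Omega$.

Let $\lambda_t$ be the law of $(X_t,S_t)$ under $Q$. The density of $Q$ on $\F_t$ is a function of $(X_t,S_t)$. Hence $Q=\int Q_t^{a,y}\lambda_t(da,dy)$ on $\F_u$ for all $u<t$. These mixtures trivially converge to $Q$, and Theorem \ref{tmove} shows that $Q=W^\Lambda$ for some $\Lambda$. By Lemma \ref{ldens}, $\Lambda$ is regular and $H(u,X_u,S_u)=M_u^\Lambda$ a.s. Uniqueness follows from Lemma \ref{lbasic}.
\end{proofof}

\section{Proof of Theorem \ref{tmain}}\label{smain}

From now on $\lambda_t$ is given by (\ref{Qm}), and $t$ tends to infinity through all real values. The function $V$ is finite, since $V(\rho)\le e^{\rho^2/2}Z(1)$, and it is positive for large $\rho$.

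The first lemma shows that a fixed weight cannot produce a random drift in the limit. The passage between $Z$ and $V$ in its proof is a case of Kohlbecker's Tauberian theorem \cite[Section 4.12]{BGT}, which we check directly.

\begin{lemma}\label{ltaub}
The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] the law of $r/t$ under $\lambda_t$ converges weakly to a p.m. on $\Rp$;
\item[{\rm(ii)}] this law converges weakly to $\delta_\nu$, for some $\nu\in\Rp$;
\item[{\rm(iii)}] condition {\rm(A)} holds.
\end{itemize}
The numbers $\nu$ in {\rm(ii)} and {\rm(A)} coincide.
\end{lemma}

\begin{proof}
It is clear that (ii) implies (i).

\noi 1) Assume (i). Let $N$ be a random variable with the limiting law, and $Y=e^{-N^2/2}$. For $h>0$,
\begin{equation}\label{ratio}
\frac{Z(t-h)}{Z(t)}=\int_D\exp\Big(-\frac h2\,\frac{t}{t-h}\,\frac{r^2}{t^2}\Big)d\lambda_t\ \longrightarrow\ \mathbb E[Y^h].
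\end{equation}
Since
$$\frac{Z(t-2)}{Z(t)}=\frac{Z(t-2)}{Z(t-1)}\;\frac{Z(t-1)}{Z(t)},$$
we get $\mathbb E[Y^2]=\mathbb E[Y]^2$. So $Y$ is constant, and (ii) holds.

\noi 2) Assume (ii). By (\ref{ratio}), $\log Z(t)-\log Z(t-1)\to\nu^2/2$. As $Z$ is non-decreasing,
$$\log Z(t)=\nu^2t/2+o(t).$$
Use the inequality $V(\rho)\le e^{\rho^2/2t}Z(t)$ with $t=\rho/c$, $c>0$. It gives
$$\limsup_{\rho\to\infty}\rho^{-1}\log V(\rho)\le\inf_{c>0}\Big(\frac c2+\frac{\nu^2}{2c}\Big)=\nu .$$
The matching lower bound is trivial if $\nu=0$. Otherwise let $0<\delta<\nu$. For large $t$ we have $\lambda_t(|r/t-\nu|\le\delta)\ge1/2$, and hence
$$Z(t)\le2e^{-(\nu-\delta)^2t/2}\,V\big((\nu+\delta)t\big).$$
Therefore
$$\liminf_{\rho\to\infty}\rho^{-1}\log V(\rho)\ge\frac{\nu^2+(\nu-\delta)^2}{2(\nu+\delta)}.$$
Letting $\delta\to0$ gives (iii).

\noi 3) Assume (iii); necessarily $\nu\ge0$. From $Z(t)\ge e^{-c^2t/2}V(ct)$ we obtain
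\begin{equation}\label{Zlow}
\liminf_{t\to\infty}t^{-1}\log Z(t)\ge\sup_{c>0}\,(\nu c-c^2/2)=\nu^2/2 .
\end{equation}
Fix $\delta>0$. Choose $\nu'\in(\nu,\nu+\delta/2)$ such that $\nu'^2/2-\delta^2/8<\nu^2/2$. There is a constant $C$ with $V(k+1)\le Ce^{\nu'k}$ for all integers $k\ge0$. The contribution of $\{k\le r<k+1\}$ to $Z(t)$ is then at most
$$Ce^{\nu'k-k^2/2t}=C\,e^{\nu'^2t/2}\,e^{-(k-\nu't)^2/2t}.$$
For large $t$, this set can meet $\{|r/t-\nu|>\delta\}$ only if $|k-\nu't|\ge\delta t/2$. Summing over such $k$ gives
$$\int_{\{|r/t-\nu|>\delta\}}e^{-r^2/2t}dm\le\exp\Big(\Big(\frac{\nu'^2}2-\frac{\delta^2}8\Big)t+o(t)\Big).$$
By (\ref{Zlow}) this is $o(Z(t))$, which proves (ii).
\end{proof}

\noi The second lemma reads the mode of convergence from the mixing measures.

\begin{lemma}\label{lmodes}
Let $\nu\ge0$, and let $\mu_t$ be p.m.'s converging weakly to $\mu$ on $[0,\infty]$. Then $W^{\nu,\mu_t}\to W^{\nu,\mu}$ setwise if and only if $\mu_t(B)\to\mu(B)$ for every bounded Borel set $B\subset\Rp$. The convergence holds in variation if and only if, for every $b<\infty$, the latter convergence is uniform over Borel sets $B\subset[0,b]$.
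\end{lemma}

\begin{proof}
Put $\eta_t=\mu_t-\mu$, a signed measure with total mass $0$.

\noi 1) For $\Gamma\in\F_u$, let $g(y)=W^{\nu,y}(\Gamma)-P^\nu(\Gamma)$. By (\ref{lip}), $|g(y)|\le P^\nu(S_u>y)$. Hence
$$\big|W^{\nu,\mu_t}(\Gamma)-W^{\nu,\mu}(\Gamma)\big|=\Big|\int g\,d\eta_t\Big|\le\Big|\int_{[0,b]}g\,d\eta_t\Big|+2P^\nu(S_u>b).$$
Letting $t\to\infty$ and then $b\to\infty$ shows that both conditions are sufficient.

\noi 2) Let $w(y)=P^\nu(S_1\ge y)$. For a Borel set $B\subset[0,b]$, put $g_B=1_B/w$, so that $0\le g_B\le1/w(b)$. We have
$$W^{\nu,y}[g_B(S_1)]=E^\nu[g_B(S_1\wedge y)]=1_B(y)+E^\nu\big[g_B(S_1)1_{\{S_1<y\}}\big].$$
Integration against $\eta_t$ gives
$$\eta_t(B)=(W^{\nu,\mu_t}-W^{\nu,\mu})[g_B(S_1)]-E^\nu\big[g_B(S_1)\,\eta_t\big((S_1,\infty]\big)\big].$$
Now $\eta_t((j,\infty])\to0$ for all but countably many $j$, and the law of $S_1$ has no atoms. So the last term tends to $0$, uniformly in $B\subset[0,b]$. This shows that both conditions are necessary.
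\end{proof}

\begin{proofof}{Theorem \ref{tmain}}
1) If $m(D)<\infty$, then $\lambda_t\to m/m(D)$ in total variation. Point 1 follows from (\ref{fixed}) and dominated convergence.

\noi 2) Let $m(D)=\infty$. Then $Z(t)\to\infty$, so that for every $\rho$,
\begin{equation}\label{escape}
\lambda_t(r\le\rho)\le V(\rho)/Z(t)\to0 .
\end{equation}
If $Q_t^m$ converges weakly, the law of $r/t$ under $\lambda_t$ converges, by Theorem \ref{tmove}. Lemma \ref{ltaub} then shows that (A) holds.

Assume (A) from now on. By (\ref{tv}) and the two bounds in (\ref{lip}), the second being used with $z=Ur$,
$$\|Q_t^{a,y}-W^{\nu,y}\|_u\le\frac{3u}{2t}+\min\Big(1,\Big|\frac rt-\nu\Big|\sqrt u\Big)+E^\nu\Big[\min\Big(1,\frac{S_u}r\Big)\Big].$$
Integrate against $\lambda_t$. The integral of the second term tends to $0$ by Lemma \ref{ltaub}, and that of the third by (\ref{escape}). Hence, for every $u$,
\begin{equation}\label{equiv}
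\|Q_t^m-W^{\nu,\sigma_t}\|_u\to0 .
\end{equation}
The map $\mu\mapsto W^{\nu,\mu}$ is continuous and injective on the compact set of p.m.'s on $[0,\infty]$. So $W^{\nu,\sigma_t}$ converges weakly if and only if $\sigma_t$ does. This proves point 2.

\noi 3) Point 3 follows from (\ref{equiv}) and Lemma \ref{lmodes}.

\noi 4) By points 1 and 2, every weak limit is of the form $W^{\nu,\mu}$. A setwise limit of $Q_t^f$ is absolutely continuous with respect to $P$ on $\F_1$, so in that case $\mu$ is absolutely continuous on $\Rp$, by Lemma \ref{ldens}.

Conversely, fix $\nu$ and $\mu$, and let $Y$ have law $\mu$. For $r\ge1$, let $\pi_r$ be the law of
\begin{itemize}
\item $Y1_{\{Y\le r-1\}}+(r-U)1_{\{Y>r-1\}}$, if $\mu$ is absolutely continuous on $\Rp$;
\item $\min(Y,r-1)+U/r$, otherwise.
\end{itemize}
In both cases $\pi_r$ is carried by $[0,r]$, has a density $\varphi_r(y)$ which is jointly Borel, and tends weakly to $\mu$ as $r\to\infty$. In the first case, moreover, $\pi_r=\mu$ on $[0,r-1]$.

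Take $f(a,y)=e^{\nu r}\varphi_r(y)1_{\{r\ge1\}}$. Then $V(\rho)=\int_1^\rho re^{\nu r}dr$ for $\rho\ge1$. So $f$ is a weight, $\overline f=\infty$, and (A) holds. Furthermore $\sigma_t=\int\pi_r\,d\lambda_t$. By (\ref{escape}) and points 2 and 3, $Q_t^f\to W^{\nu,\mu}$ weakly, and in variation in the first case.
\end{proofof}

\section{Penalization with particular weights}\label{sex}

\begin{proofof}{Corollary \ref{cphi}}
1) Here $V(\rho)=\int_0^\rho r\Phi(r)dr$. So $m(D)=\infty$, and
$$\Phi(\rho-1)\le V(\rho)\le\rho^2\Phi(\rho),\qquad\rho\ge2 .$$
Thus (A) is equivalent to (\ref{gamma}), with $\nu=\gamma$. The p.m. $\sigma_t$ is proportional to $\varphi(y)e^{-y^2/2t}dy$. Since $\varphi$ is not integrable, $\sigma_t([0,b])\to0$ for every $b$. Hence (B) and the conditions in point 3 of Theorem \ref{tmain} always hold, with $\mu=\delta_\infty$.

\noi 2) Now $V(2\rho-a)=\int_{a_+}^\rho(2y-a)\varphi(y)dy$, which tends to infinity. For large $\rho$,
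$$\Phi(\rho)-\Phi(a_++1)\le V(2\rho-a)\le(2\rho+|a|)\,\Phi(\rho).$$
Therefore $\log V(2\rho-a)=\log\Phi(\rho)+O(\log\rho)$, and (A) is equivalent to (\ref{gamma}), with $\nu=\gamma/2$. Since $y=(r+a)/2$, (\ref{escape}) gives $\sigma_t([0,b])\to0$. We conclude as before.
\end{proofof}

\begin{rem}\label{rexp}
The phase diagram of \cite[Theorem 1.7]{RVY3} can be read off from Theorem \ref{tmain}. Write the exponential weight as $f=e^{\alpha y+\beta(y-a)}$, so that $dm=r\,e^{\alpha y+\beta(r-y)}\,dy\,dr$ on $\{0<y<r\}$.

If $\alpha<0$ and $\beta<0$, then $m$ is finite. The tail $\mu((j,\infty])$ is proportional to $\iint_{j<y<r}(r-j)f\,dy\,dr$, hence to $e^{\alpha j}$ by translation. In all other cases $m$ is infinite, (A) holds with $\nu=\alpha\vee\beta$, and the law of $y$ given $r$ is proportional to $e^{(\alpha-\beta)y}dy$ on $[0,r]$.

Thus the limit is $P^\alpha$ if $\alpha\ge\beta_+$. If $\alpha<\beta_+$, it is $W^{\beta_+,\mu}$, where $\mu$ is exponential with parameter $\beta_+-\alpha$.
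\end{rem}

\noi The Gaussian factor in (B) can often be replaced by a truncation. When $V(\rho)>0$, put
$$\tau_\rho(B)=\frac{m(y\in B,\ r\le\rho)}{V(\rho)}.$$

\begin{prop}\label{ptrunc}
Suppose that $m(D)=\infty$, and let $g$ be a bounded Borel function on $\Rp$.
\begin{enumerate}
\item If $\tau_\rho[g]\to c$ as $\rho\to\infty$, then $\sigma_t[g]\to c$ as $t\to\infty$.
\item If $V$ is regularly varying at infinity, the converse holds. In that case $Q_t^m$ converges weakly if and only if $\tau_\rho$ has a weak limit $\mu$ on $[0,\infty]$, and the limit is $W^{0,\mu}$.
\end{enumerate}
\end{prop}

\begin{proof}
1) By Fubini's theorem,
$$\sigma_t[g]=\int_0^\infty\tau_\rho[g]\;\frac{\rho\,V(\rho)\,e^{-\rho^2/2t}}{t\,Z(t)}\,d\rho .$$
The fraction is a probability density in $\rho$, and the mass it gives to any bounded interval tends to $0$.

\noi 2) Adding a constant, we may assume $g\ge1$. We use Karamata's theorem \cite[Theorem 1.7.1]{BGT}. Let $A$ be non-decreasing and right-continuous, with $A(0)=0$ and a finite Laplace--Stieltjes transform. Let $\ell$ be slowly varying and $\theta\ge0$. The theorem states that
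$$A(x)\sim x^\theta\ell(x)\ \ (x\to\infty)\quad\Longleftrightarrow\quad\int e^{-x/t}dA(x)\sim\Gamma(1+\theta)\,t^\theta\ell(t)\ \ (t\to\infty).$$
Apply it from left to right to $A(x)=m(r^2/2\le x)$, whose transform is $Z(t)$. Then apply it from right to left to $A_g(x)=\int_{\{r^2/2\le x\}}g(y)\,dm$, whose transform is $\sigma_t[g]Z(t)\sim cZ(t)$. We obtain $A_g\sim cA$, that is, $\tau_\rho[g]\to c$.

Finally, regular variation implies (A) with $\nu=0$. The last assertion therefore follows from Theorem \ref{tmain}.
\end{proof}

\begin{rem}\label{rfail}
Neither of the conditions (A) and (B) implies the other. In Corollary \ref{cphi}, (B) always holds, while (A) may fail. In the other direction, let $J=\bigcup_{k\ge1}[(2k)!,(2k+1)!)$ and
$$f=1_{\{r\in J,\ y<1\}}+1_{\{r\notin J,\ 1<y<2\}} .$$
Then $V(\rho)\sim\rho^2/2$, and the uniform laws on $[0,1]$ and on $[1,2]$ are both limit points of $\tau_\rho$. So Brownian motion conditioned to have $(X_t,S_t)$ in a fixed set need not converge.
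\end{rem}

\section{Further discussion}\label{sdis}

By Theorem \ref{tmove}, every weak limit of $Q_t^f$ along a sequence $t_n\to\infty$ is of the form $W^\Lambda$. When the full limit exists, Theorem \ref{tmain} forces the drift to be deterministic. Along sequences there is no restriction at all.

\begin{prop}\label{puniv}
There is a single weight $f$ such that every $W^\Lambda$ is the weak limit of $Q^f_{t_n}$ for some sequence $t_n\to\infty$.
\end{prop}

\begin{proof}
Choose absolutely continuous p.m.'s $\Lambda^{(k)}$, $k\ge1$, with compact supports in $(0,\infty)\times[0,\infty)$, such that every p.m. on $K$ is the limit of a subsequence. Starting from $t_0=1$, we define times $t_k$ and finite measures $m_k$ by induction.

Put $c_k=k\big(1+\sum_{i<k}m_i(D)\big)$. Let $\ell_k$ be the image of $\Lambda^{(k)}$ under $(\nu,y)\mapsto(2y-\nu t_k,\,y)$, so that $r=\nu t_k$, and let $m_k=c_k\,e^{r^2/2t_k}\cdot\ell_k$. Here $t_k\ge2t_{k-1}$ is chosen so large that
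$$r\ge ky\quad\ell_k\mbox{-a.s.},\qquad\int e^{-r^2/2t_{k-1}}\,dm_k\le c_k\int e^{-r^2/4t_{k-1}}\,d\ell_k\le2^{-k}.$$
In particular $\ell_k$ is carried by $D$.

Let $m=\sum_k m_k$. The measure $e^{-r^2/2t_k}\cdot m$ is the sum of $c_k\ell_k$ and of a measure with mass at most
$$\sum_{i<k}m_i(D)+\sum_{i>k}2^{-i}\le c_k/k .$$
So $Z$ is finite everywhere, $m=rf\,da\,dy$ for some weight $f$, and $\lambda_{t_k}$ is within $1/k$ of $\ell_k$ in variation. Under $\ell_k$, the event $\{Ur<y\}$ has probability at most $1/k$. Hence $\Lambda_{t_k}$ is within $2/k$ of $\Lambda^{(k)}$, and Theorem \ref{tmove} concludes the proof.
\end{proof}

\noi One quantitative point is left open. The constant in (\ref{dom}) is exact, but Theorem \ref{tineq} determines $\sup_{a,y}\inf_\Lambda\|Q_t^{a,y}-W^\Lambda\|_u$ only up to the factor $10/3$.

\end{document}
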